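\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\A}{\alpha}
\newcommand{\WF}{\mathrm{WF}_A}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Injectivity sets for the spherical mean transform]{Injectivity sets for the spherical mean transform: axial symmetry and totally real lines}
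\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agranovsky and Quinto conjectured that if all spherical means of a nonzero compactly supported function vanish for centers on a hypersurface, then that hypersurface is a harmonic cone. We prove the conjecture, in every dimension $n\geq 3$, in two situations. In the first, the convex hull of the support is a body of revolution and the set of centers is arbitrary. In the second, the centers fill a hypersurface of revolution and the function is arbitrary; here the exceptional hypersurfaces are listed explicitly in terms of Gegenbauer polynomials. The general conjecture is not settled. We do, however, obtain a necessary condition that requires neither symmetry nor decay: a line carrying an analytic singularity of the function either lies in an algebraic hypersurface of vanishing means, or meets its complexification in real points only. This gives uniqueness theorems for merely bounded functions that are false for the sphere.
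\end{abstract}

\maketitle

\section{Introduction}

The spherical mean transform (SMT) assigns to a function on $\Rb^n$ its averages over spheres. In thermoacoustic tomography the centers of these spheres are the positions of the detectors, so they are confined to a set $S$, usually a hypersurface. Two questions then arise: what is the range of the restricted transform, and is the transform injective?

The first question is well understood when $S$ is a sphere. Complete range descriptions were found in \cite{AFK,AKQ}, and have recently been recast as simple symmetry relations, in odd dimensions in \cite{AAKS1} and in even dimensions in \cite{AAKS2}. For a general set of centers, however, even the second question is open. It goes back to the work of Lin and Pinkus \cite{LP} on approximation by radial functions. It is also equivalent to describing the points that stay at rest for all time under a free wave with compactly supported initial data.

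In the plane the answer was given by Agranovsky and Quinto \cite{AQ96}: up to finitely many points, a set of non-injectivity lies in a system of equally spaced lines through one point. They conjectured that in $\Rb^n$ every set of non-injectivity for compactly supported functions is contained in
\begin{equation}\label{conj}
\big(a+h^{-1}(0)\big)\cup V,
\end{equation}
where $a\in\Rb^n$, $h$ is a nonzero homogeneous harmonic polynomial, and $V$ is an algebraic set of dimension at most $n-2$. The set $a+h^{-1}(0)$ is called a harmonic cone.

Several partial results are available for $n\geq3$. Among cones, the harmonic ones are the only obstruction \cite{AVZ}. The conjecture holds when the support is finite or consists of disjoint balls (see \cite{AQ01} and the account in \cite{Ag}). If the support has a convex outer boundary, then a hypersurface of vanishing means is ruled \cite{AK,AQ06}. In $\Rb^3$, an analytically ruled surface of this kind without parallel rulings is a union of harmonic cones \cite{Ag}, although their vertices are not shown there to coincide. Without compact support, boundaries of bounded domains are injectivity sets for $L^p$ when $p\leq 2n/(n-1)$, and spheres fail for every larger $p$ \cite{ABK}.

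In this paper we prove the conjecture whenever either the source or the detector has an axis. For the source, only the convex hull of the support has to be rotationally symmetric. The function itself need not be, and no regularity of the support is required. For the detector we obtain a complete list of the exceptional hypersurfaces. We also find a constraint that holds with no symmetry at all, and it shows that the non-real points of an algebraic detector detect singularities. We stress that these results fall short of the full conjecture. Remark \ref{rem:gap} identifies the step that is missing.

The proofs build on earlier ideas. The moment polynomials and their harmonic leading member appear in \cite{LP,AQ96}, and the mirror principle for the support is due to \cite{AQ96}. Our orthogonality argument at low frequency is a band-limited version of the degree count of Brelot and Choquet \cite{BC}. The condition on real intersections is in the spirit of John's theorem on non-admissible Cauchy data \cite{John}, and its proof uses Sj\"ostrand's description of analytic singularities \cite{Sj}.

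Section \ref{sec:main} states the results. Section \ref{sec:prelims} collects the known facts that we use, and Section \ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

Throughout, $n\geq3$, $\A=\frac{n-2}{2}$, and the functions being averaged are real valued. We write $x=(x',x_n)$. By a \emph{rotation} we mean an element of $SO(n-1)$ acting on $x'$, and the \emph{axis} is the line $x'=0$. The SMT and the set of its silent centers are
\[
\Rc f(p,t)=\frac{1}{|\Sb^{n-1}|}\int_{\Sb^{n-1}}f(p+t\theta)\,\D S(\theta),\qquad
N(f)=\{p\in\Rb^n:\ \Rc f(p,t)=0\text{ for all }t>0\}.
\]
A set $S$ is an \emph{injectivity set} if $S\subset N(f)$ and $f\in C_c(\Rb^n)$ imply $f=0$.

\begin{theorem}[Sources with an axis]\label{thm:source}
Let $0\neq f\in C_c(\Rb^n)$, and assume that the convex hull of $\supp f$ is invariant under rotations. Then $N(f)$ is contained in a set of the form \eqref{conj}, where $a$ is the center of the smallest ball containing $\supp f$.
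\end{theorem}

By a \emph{hypersurface of revolution} we mean a nonempty rotation invariant subset of $\Rb^n$ that is a topological manifold of dimension $n-1$. It need not be closed, connected or smooth. The Gegenbauer polynomials are denoted by $C_l^{\nu}$.

\begin{theorem}[Detectors with an axis]\label{thm:detector}
A hypersurface of revolution $S$ fails to be an injectivity set if and only if there are a point $a$ on the axis and integers $k\geq0$, $l\geq1$ such that
\begin{equation}\label{gegen}
C_l^{k+\A}\Big(\frac{x_n-a_n}{|x-a|}\Big)=0\quad\text{for all }x\in S\setminus\{a\}.
\end{equation}
\end{theorem}

The next result makes no assumption of symmetry or decay. We call a real line $y+\Rb\omega$ \emph{totally real} for a polynomial $P$ if $t\mapsto P(y+t\omega)$ either vanishes identically or has only real roots. The analytic wave front set of $f$ is denoted by $\WF(f)$.

\begin{theorem}[Totally real lines]\label{thm:real}
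Let $P$ be an irreducible real polynomial and let $f$ be bounded and continuous. Assume that $N(f)$ contains a nonempty relatively open subset of $\{x\in\Rb^n: P(x)=0,\ \nabla P(x)\neq0\}$. Then the line $y+\Rb\omega$ is totally real for $P$ whenever $(y,\omega)\in\WF(f)$.
\end{theorem}

\begin{corollary}\label{cor:real}
Let $P$ and $f$ be as in Theorem \ref{thm:real}.
\begin{enumerate}
\item[(a)] If $y\neq x$ is a point of $\supp f$ nearest to, or farthest from, a point $x$, then the line through $x$ and $y$ is totally real for $P$.
\item[(b)] If $P$ has no totally real line, then $f$ is real analytic. In particular, $f=0$ if $f$ vanishes on some nonempty open set.
\end{enumerate}
\end{corollary}

For example, part (b) applies to every open piece of the convex surface
\[
x_1^4+\dots+x_n^4+|x|^2=1.
\]
The defining polynomial is irreducible because its leading form is. On each line it is a quartic with positive second derivative, so it has at most two real roots.

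The same conclusion is false for the unit sphere in $\Rb^3$. Let $\varphi\neq0$ be smooth, odd, $2$-periodic and zero near the integers, and put $f(x)=\varphi(|x|)/|x|$. This function is bounded and vanishes near the origin, while $\Rc f(p,t)=\frac1{2t}\int_{1-t}^{1+t}\varphi=0$ for $|p|=1$.

\section{Preliminaries}\label{sec:prelims}

\subsection{Moment polynomials}\label{ss:moments}
For $0\neq f\in C_c(\Rb^n)$, set
\[
Q_k(x)=\int|x-y|^{2k}f(y)\,\D y,\qquad k\geq0.
\]
By the Weierstrass theorem, $N(f)$ is the set of common real zeros of these polynomials. They are not all zero, and $\Delta Q_k=2k(2k+n-2)Q_{k-1}$. Hence the first nonzero one is harmonic. If $P_f$ is their greatest common divisor in $\Rb[x]$, then
\begin{equation}\label{structure}
N(f)=\{P_f=0\}\cup V,
\end{equation}
where $V$ is algebraic and $\dim V\leq n-2$; see \cite{AQ96,Ag}.

We call a nonconstant real polynomial $P$ \emph{stationary for $f$} if it divides every $Q_k$. We write
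\[
P=P_d+P_{d-1}+\dots+P_0,\qquad P_d\neq0,
\]
for its decomposition into homogeneous parts. A stationary $P$ divides a nonzero harmonic polynomial. Comparing leading forms, we see that $P_d$ divides a nonzero homogeneous harmonic polynomial.

\begin{lemma}\label{lem:BC}
Let $P$ be a nonconstant real divisor of a nonzero real harmonic polynomial. Then every nonconstant real factor of $P$ changes sign, and so $P$ is square-free. A real polynomial vanishing on the real zero set of $P$ is divisible by $P$. If $P$ is irreducible, it suffices that the polynomial vanish on an $(n-1)$-dimensional subset of that set.
\end{lemma}

The first assertion is the theorem of Brelot and Choquet \cite{BC}. The others follow from it and from the real Nullstellensatz for polynomials that change sign \cite[Theorem 4.5.1]{BCR}.

\subsection{Bessel functions and spherical harmonics}
Let $j_\nu(r)=2^\nu\Gamma(\nu+1)J_\nu(r)/r^\nu$ be the normalized Bessel function, and put
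\[
\phi_l(x)=j_{l+\A}(|x|),\qquad l=0,1,2,\dots.
\]
We use the following standard facts \cite{AS}:
\begin{equation}\label{bessel}
|\phi_l(x)|\leq C_l(1+|x|)^{-l-\frac{n-1}2},\qquad
\phi_{l-1}=\phi_l-\frac{|x|^2}{4(l+\A)(l+\A+1)}\,\phi_{l+1}\quad(l\geq1).
\end{equation}
Moreover, $j_\nu$ has infinitely many positive zeros, none of which is a zero of $j_{\nu+1}$. The function $\phi_l$ is the restriction to $\Rb^n$ of the Fourier transform of the normalized measure on the unit sphere of $\Rb^{n+2l}$. Its spectrum therefore lies in the closed unit ball.

A \emph{polynomial Herglotz wave} is a function
\[
U(x)=\int_{\Sb^{n-1}}e^{\I x\cdot\theta}g(\theta)\,\D S(\theta)
\]
whose density $g$ is a polynomial. If $g$ is a homogeneous harmonic polynomial of degree $l$, the Funk--Hecke formula \cite{Mu} gives
\begin{equation}\label{FH}
U=c_l\,g\,\phi_l,\qquad c_l\neq0.
\end{equation}

Finally, write $\theta=(\sigma\sin\vartheta,\cos\vartheta)$ with $\sigma\in\Sb^{n-2}$. The spherical harmonics of degree $l$ on $\Sb^{n-1}$ are spanned by the functions
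\begin{equation}\label{basis}
Y(\sigma)\sin^k\!\vartheta\;C_{l-k}^{k+\A}(\cos\vartheta),\qquad 0\leq k\leq l,
\end{equation}
where $Y$ is a spherical harmonic of degree $k$ on $\Sb^{n-2}$ \cite{Mu}. Like all orthogonal polynomials, two consecutive Gegenbauer polynomials of the same order have no common zero.

\subsection{Analytic singularities and the support}
For bounded continuous $f$, $\xi\in\Cb^n$ and $\re\tau>0$, define
\begin{equation}\label{FBI}
F(\xi,\tau)=\int e^{\xi\cdot y-\tau|y|^2}f(y)\,\D y .
\end{equation}
Dot products and squares of complex vectors are always bilinear. Since $f$ is real, $\WF(f)$ is invariant under $\omega\mapsto-\omega$.

\begin{lemma}[{\cite[Sections 6 and 7]{Sj}}]\label{lem:FBI}
Fix $\tau$ with $\re\tau>0$, and let $0\neq\omega\in\Rb^n$. Then $(0,\omega)\notin\WF(f)$ if and only if there are $C,\varepsilon>0$ such that $|F(r\xi,r\tau)|\leq Ce^{-\varepsilon r}$ for all $r\geq1$ and $|\xi-\I\omega|<\varepsilon$.
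\end{lemma}

\begin{lemma}[{\cite[Theorem 8.5.6]{Ho}}]\label{lem:Ho}
Let $\psi$ be a real $C^2$ function whose restriction to $\supp f$ attains its maximum at $y$. If $\nabla\psi(y)\neq0$, then $(y,\nabla\psi(y))\in\WF(f)$.
\end{lemma}

\begin{lemma}[Mirror principle; {\cite{AQ96}, \cite[Section 7]{Ag}}]\label{lem:mirror}
Let $f\in C_c(\Rb^n)$, and let $N(f)$ contain a real analytic hypersurface passing through $x$. If $y$ is a point of $\supp f$ farthest from $x$, then the reflection of $y$ in the tangent hyperplane at $x$ also belongs to $\supp f$.
\end{lemma}

\section{Proof of main results}\label{sec:proofs}

We prove Theorem \ref{thm:detector} first, since it is needed for Theorem \ref{thm:source}. Its proof rests on an expansion at low frequency, which we develop in the next two subsections. The proof of Theorem \ref{thm:real} is independent and comes last.

\subsection{A class of Bessel sums}
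For an integer $s\geq0$, let $\Bc_s$ be the space of finite sums $\sum_l p_l\phi_l$, where the $p_l$ are real polynomials with $\deg p_l\leq l-s$. By \eqref{bessel}, every $\Psi\in\Bc_s$ satisfies
\begin{equation}\label{decay}
|\Psi(x)|\leq C(1+|x|)^{-s-\frac{n-1}{2}},
\end{equation}
and its spectrum lies in the closed unit ball. Multiplication by a real polynomial of degree $k\leq s$ maps $\Bc_s$ into $\Bc_{s-k}$. By \eqref{FH}, real polynomial Herglotz waves belong to $\Bc_0$.

\begin{lemma}\label{lem:division}
Let $H$ be a real homogeneous polynomial of degree $d\geq1$ that divides a nonzero harmonic polynomial. If $\Psi\in\Bc_0$ vanishes on the real cone $\{H=0\}$, then $\Psi=H\Psi'$ with $\Psi'\in\Bc_d$.
\end{lemma}

\begin{proof}
The recurrence in \eqref{bessel} allows us to write, for some $N$,
\[
\Psi=A\phi_N+B\phi_{N+1},\qquad \deg A\leq N,\quad \deg B\leq N+1 .
\]
Let $\theta$ be a unit vector with $H(\theta)=0$. Evaluating $\Psi(r\theta)=0$ at the positive zeros of $j_{N+\A}$, we find that the polynomial $r\mapsto B(r\theta)$ has infinitely many zeros. It is therefore zero, and then so is $r\mapsto A(r\theta)$. Thus $A$ and $B$ vanish on the cone, and both are divisible by $H$ by Lemma \ref{lem:BC}.
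\end{proof}

\begin{lemma}\label{lem:orth}
If $\Psi\in\Bc_2$ and $U$ is a polynomial Herglotz wave, then $\int\Psi U\,\D x=0$.
\end{lemma}

\begin{proof}
Put $I(\lambda)=\int\Psi(x)U(\lambda x)\,\D x$ for $\lambda\geq1$. By \eqref{decay} the integrand is bounded by $C(1+|x|)^{-n-1}$, uniformly in $\lambda$. Hence $I$ is continuous.

Fix $\lambda>1$, and choose a Schwartz function $\chi$ with $\chi(0)=1$ and $\widehat\chi$ compactly supported. For small $\varepsilon>0$, the Schwartz function $\chi(\varepsilon x)\Psi(x)$ has spectrum in the open ball of radius $\lambda$. The spectrum of $U(\lambda x)$ lies on the boundary of that ball, so the product of the two functions has integral zero. Letting $\varepsilon\to0$ gives $I(\lambda)=0$, and letting $\lambda\to1$ completes the proof.
\end{proof}

\subsection{An expansion at low frequency}

\begin{lemma}\label{lem:expansion}
Let $P$ be stationary for $f\neq0$, and let $1\leq j\leq d$ be such that $P_{d-i}=0$ for $0<i<j$. Put $H=P_d$ and $G=P_{d-j}$. Then there are real polynomial Herglotz waves $U\neq0$, $U'$ and functions $W,W'\in\Bc_d$ such that
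\begin{equation}\label{pair}
U=HW,\qquad U'=GW+HW'.
\end{equation}
\end{lemma}

\begin{proof}
Let $J(x)=\int_{\Sb^{n-1}}e^{\I x\cdot\theta}\D S(\theta)=\sum_k b_k|x|^{2k}$, and consider the entire function
\[
\mathcal U(x,\lambda)=\int J(x-\lambda y)f(y)\,\D y=\int_{\Sb^{n-1}}e^{\I x\cdot\theta}\,\widehat f(\lambda\theta)\,\D S(\theta)=\sum_{\nu\geq0}\lambda^\nu U_\nu(x).
\]
The first integral shows that each $U_\nu$ is real. The second shows that $U_\nu$ is a polynomial Herglotz wave, whose density is the Taylor term of $\widehat f$ of degree $\nu$. Let $\nu$ be the smallest index with $U_\nu\neq0$, and set $U=U_\nu$ and $U'=U_{\nu+j}$.

The Taylor series of $\mathcal U$ in $(x,\lambda)$ is $\sum_k b_k\lambda^{2k}Q_k(x/\lambda)$. Each of its terms is a homogeneous polynomial divisible by
\[
\lambda^dP(x/\lambda)=H+\lambda^jG+O(\lambda^{j+1}).
\]
Write the quotient as $\sum_\mu\lambda^\mu w_\mu(x)$, where the $w_\mu$ are formal power series. Comparing powers of $\lambda$ gives $w_\mu=0$ for $\mu<\nu$, and
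\[
U=Hw_\nu,\qquad U'=Gw_\nu+Hw_{\nu+j}
\]
as power series.

An entire function whose Taylor series is divisible by the homogeneous polynomial $H$ vanishes on $\{H=0\}$. Lemma \ref{lem:division} therefore gives $U=HW$ with $W\in\Bc_d$, and $w_\nu$ is the Taylor series of $W$. The same reasoning applies to $U'-GW\in\Bc_0$ and produces $W'$.
\end{proof}

\begin{proposition}\label{prop:second}
If $P$ is stationary for $f\neq0$ and $P_{d-1}=0$, then $P$ is homogeneous.
\end{proposition}

\begin{proof}
Otherwise, let $j\geq2$ be the smallest index with $G=P_{d-j}\neq0$, and apply Lemma \ref{lem:expansion}. Both $GW$ and $GW'$ belong to $\Bc_j\subset\Bc_2$. By \eqref{pair},
\[
(GW)^2=GW\,(U'-HW')=(GW)\,U'-(GW')\,U.
\]
Lemma \ref{lem:orth} now gives $\int(GW)^2\,\D x=0$. This is impossible, because $G$ and $W$ are nonzero real analytic functions.
\end{proof}

\subsection{Rotation invariant polynomials; proof of Theorem \ref{thm:detector}}

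\begin{proposition}\label{prop:zonal}
Let $P$ be rotation invariant and stationary for $f\neq0$. Then there are a point $a$ on the axis, a constant $c\neq0$ and distinct real numbers $t_1,\dots,t_d$ such that
\begin{equation}\label{cones}
P(a+x)=c\prod_{i=1}^d\big(x_n-t_i|x'|\big).
\end{equation}
Moreover, if $\vartheta_i\in(0,\pi)$ is defined by $\cot\vartheta_i=t_i$, then all the numbers $\cos\vartheta_i$ are zeros of a single polynomial $C_l^{k+\A}$ with $k\geq0$ and $l\geq1$.
\end{proposition}

\begin{proof}
Put $H=P_d$ and $G=P_{d-1}$. Both are polynomials in $|x'|^2$ and $x_n$. Over $\Cb$, the form $H$ is a constant times a product of factors $x_n$, $|x'|^2$ and $x_n^2-\beta|x'|^2$ with $\beta\neq0$. Lemma \ref{lem:BC} excludes the factor $|x'|^2$, negative values of $\beta$, conjugate pairs of non-real $\beta$, and repeated factors. Hence $H$ equals the right-hand side of \eqref{cones}, with distinct real $t_i$.

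Let $\Sigma_i=\{x_n=t_i|x'|,\ x'\neq0\}$. On $\Sigma_i$ we have $\partial_nH\neq0$, and the ratio $G/\partial_nH$ is rotation invariant and homogeneous of degree zero. It is therefore a constant $\gamma_i$ on $\Sigma_i$. Apply Lemma \ref{lem:expansion} with $j=1$. Since $\partial_nU=W\partial_nH$ and $U'=GW$ on $\Sigma_i$, we obtain
\begin{equation}\label{oncone}
U=0,\qquad U'=\gamma_i\,\partial_nU\qquad\text{on }\Sigma_i.
\end{equation}

We claim that $\gamma_i$ does not depend on $i$. Let $g$ and $g'$ be the densities of $U$ and $U'$, so that $\partial_nU$ has density $\I\theta_ng$. Choose a real spherical harmonic $Y$ of unit norm on $\Sb^{n-2}$, of degree $k$ say, such that $\int g(\sigma\sin\vartheta,\cos\vartheta)Y(\sigma)\,\D S(\sigma)$ is not identically zero.

For a polynomial density $q$, let $a_l(q)$ be the coefficient of the function \eqref{basis} in the expansion of $q$. By \eqref{FH}, the wave $\Phi$ with density $q$ satisfies
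\begin{equation}\label{project}
\int_{\Sb^{n-2}}\Phi(r\sigma\sin\vartheta,r\cos\vartheta)Y(\sigma)\,\D S(\sigma)
=\sin^k\!\vartheta\sum_{l\geq k}c_l\,a_l(q)\,C_{l-k}^{k+\A}(\cos\vartheta)\,r^lj_{l+\A}(r).
\end{equation}
The functions $r^lj_{l+\A}(r)$ vanish to different orders at $r=0$, so they are linearly independent.

Let $m$ be the largest index with $a_m(g)\neq0$. Then $a_{m+1}(\I\theta_ng)\neq0$, because multiplication by $\cos\vartheta$ raises the degree of a polynomial in $\cos\vartheta$ by exactly one. The first relation in \eqref{oncone}, together with \eqref{project}, gives
\begin{equation}\label{zeros}
C_{m-k}^{k+\A}(\cos\vartheta_i)=0,\qquad i=1,\dots,d.
\end{equation}
In particular $m-k\geq1$ and $C_{m+1-k}^{k+\A}(\cos\vartheta_i)\neq0$. Comparing the terms with $l=m+1$ in the second relation of \eqref{oncone}, we obtain
\[
a_{m+1}(g')=\gamma_i\,a_{m+1}(\I\theta_ng).
\]
Hence all the $\gamma_i$ have the same value $\gamma$, as claimed.

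The polynomial $G-\gamma\partial_nH$ vanishes on $\{H=0\}$ and has degree less than $d$. By Lemma \ref{lem:BC} it is zero. Put $a=(0,-\gamma)$. Then $P(a+\cdot)$ is stationary for $f(a+\cdot)$ and has no terms of degree $d-1$. By Proposition \ref{prop:second} it equals $H$, which is \eqref{cones}. The last assertion is \eqref{zeros}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detector}]
Suppose that $S\subset N(f)$ with $f\neq0$. Let $P$ be the product of those irreducible factors of $P_f$ that vanish on some nonempty open subset of $S$. The zero sets of the other factors, and the set $V$ in \eqref{structure}, meet $S$ in closed nowhere dense subsets. Hence $P$ is nonconstant and vanishes on all of $S$.

Let $p$ be an irreducible factor of $P$, vanishing on an open set $O\subset S$. For a rotation $R$ close to the identity, $p\circ R$ vanishes on the nonempty open subset $O\cap R^{-1}O$ of $S$. By Lemma \ref{lem:BC}, $p\circ R$ is a constant multiple of $p$. The group $SO(n-1)$ is connected, so this holds for all rotations. The constant is then a continuous real character of a compact connected group, and so equals $1$. Thus $P$ is rotation invariant, and Proposition \ref{prop:zonal} gives \eqref{gegen}.

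Conversely, assume \eqref{gegen}, and let $Y\neq0$ be a real homogeneous harmonic polynomial of degree $k$ in $x'$. By \eqref{basis},
\[
h(x)=Y(x')\,|x|^l\,C_l^{k+\A}(x_n/|x|)
\]
is a homogeneous harmonic polynomial, and it vanishes on $S-a$. Take $f(a+x)=\beta(|x|)h(x)$ with $0\neq\beta\in C_c((0,\infty))$. By the Funk--Hecke formula, each moment polynomial of $f$, evaluated at $a+x$, is $h(x)$ times a radial function. Therefore $S\subset N(f)$.
\end{proof}

\subsection{Farthest points; proof of Theorem \ref{thm:source}}
Let $K=\supp f$, and define
\[
\rho(x)=\max_{y\in K}|x-y|,\qquad \mathcal F(x)=\{y\in K:\ |x-y|=\rho(x)\}.
\]
The function $\rho$ is positive and $1$-Lipschitz, and $\varphi=\rho^2/2$ is strictly convex. The unique minimum point $a$ of $\varphi$ is the center of the smallest ball containing $K$. For every $y\in\conv\mathcal F(x)$, the vector $x-y$ is a subgradient of $\varphi$ at $x$.

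\begin{lemma}\label{lem:line}
Let $L$ be a line such that $\conv\mathcal F(x)$ meets $L$ for all but finitely many $x\in L$. Then $a\in L$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector along $L$, and let $x_*$ minimize $\varphi$ on $L$. For all small $s\neq0$, the function $\varphi$ has a subgradient of the form $v(s)e$ at $x_*+se$. The subgradient inequality and the minimality of $x_*$ give $s\,v(s)\geq0$. Letting $s\to0$ from both sides along subsequences, we obtain subgradients $v_+e$ and $v_-e$ at $x_*$ with $v_-\leq0\leq v_+$. Hence $0$ is a subgradient at $x_*$, and $x_*=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:source}]
The farthest points of $K$ and of $\conv K$ from any point are the same. Therefore $\rho$ is rotation invariant, and $a$ lies on the axis. For $x$ off the axis, let $\Pi_x$ be the two-dimensional plane through $x$ and the axis. A point of $\conv K$ moves farther from $x$ when it is rotated into the half-plane of $\Pi_x$ opposite to $x$, unless it already lies there. Hence
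\begin{equation}\label{meridian}
\mathcal F(x)\subset\Pi_x .
\end{equation}

We show that every irreducible factor $p$ of $P_f$ is homogeneous about $a$. Let $\nabla'$ denote the gradient in $x'$, and put
\[
S^*=\{x:\ p(x)=0,\ \ x'\wedge\nabla'p(x)\neq0\}.
\]
This is the set of zeros of $p$, off the axis, at which $\nabla p(x)$ is not parallel to $\Pi_x$.

\smallskip
\emph{Case 1: $S^*$ is empty.} For $i,j<n$, the polynomial $x_i\partial_jp-x_j\partial_ip$ vanishes on the zero set of $p$. By Lemma \ref{lem:BC} it is a constant multiple of $p$. The constant is zero because the rotation flow is periodic. Thus $p$ is rotation invariant.

By Proposition \ref{prop:zonal}, $p$ is homogeneous about a point $b$ of the axis, and its zero set is a hyperplane orthogonal to the axis or a circular cone. Let $L$ be a line through $b$ in this set, and let $\Pi$ be the plane through $L$ and the axis. At each $x\in L\setminus\{b\}$, reflection in the tangent hyperplane acts on $\Pi$ as reflection in $L$. By Lemma \ref{lem:mirror} and \eqref{meridian}, the set $\mathcal F(x)$ is symmetric with respect to $L$, so its convex hull meets $L$. Lemma \ref{lem:line} gives $a\in L$. Since $L$ meets the axis only at $b$, we conclude that $a=b$.

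\smallskip
\emph{Case 2: $S^*$ is nonempty.} Let $x\in S^*$, and let $T_x$ be the affine tangent hyperplane at $x$. If $y\in\mathcal F(x)$, then its mirror image $y^*$ in $T_x$ also belongs to $\mathcal F(x)$, by Lemma \ref{lem:mirror}. The vector $y-y^*$ is parallel to $\Pi_x$ by \eqref{meridian}, and is a multiple of $\nabla p(x)$. By the definition of $S^*$ it is zero. Hence
\begin{equation}\label{tangent}
\mathcal F(x)\subset T_x\cap\Pi_x,\qquad x\in S^* .
\end{equation}
We claim that
\begin{equation}\label{euler}
(x-a)\cdot\nabla p(x)=0,\qquad x\in S^* .
\end{equation}
This is clear if $\nabla p(x)$ is orthogonal to $\Pi=\Pi_x$, because $a\in\Pi$.

Otherwise, $\{p=0\}\cap\Pi$ is near $x$ a smooth curve $\gamma(s)$ contained in $S^*$, which we parametrize by arc length. By \eqref{tangent}, $\mathcal F(\gamma(s))$ lies on the tangent line of this curve. If it contained two points, then $\gamma(s)$ would be their midpoint and would equal $a$. This is impossible, since $\gamma(s)$ is off the axis. So there is a single farthest point $y(s)$, and it depends continuously on $s$.

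It follows that $\rho$ is differentiable at $\gamma(s)$, and that its gradient is the unit tangent vector $(\gamma(s)-y(s))/\rho(\gamma(s))$. With a suitable orientation, $\frac{\D}{\D s}\rho(\gamma(s))=1$. Since $\rho$ is $1$-Lipschitz,
\[
|\gamma(s)-\gamma(s')|\geq|s-s'|,
\]
so the curve is a straight segment. The whole line $L\subset\Pi$ containing it lies in $\{p=0\}$.

Consider the two conditions that a point $z\in L$ belongs to $S^*$ and that $\nabla p(z)$ is not orthogonal to $\Pi$. Each says that certain polynomials on $L$ do not all vanish at $z$, and both hold at $z=x$. They therefore hold at all but finitely many $z\in L$. At such points $T_z\cap\Pi=L$, so $\mathcal F(z)\subset L$ by \eqref{tangent}. Lemma \ref{lem:line} gives $a\in L$, which proves \eqref{euler}.

The set $S^*$ is a smooth hypersurface. By Lemma \ref{lem:BC}, the polynomial $(x-a)\cdot\nabla p$ is therefore a constant multiple of $p$. This means that $p$ is homogeneous about $a$.

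\smallskip
We have shown that $P_f(a+\cdot)$ is homogeneous. It thus equals the leading form of $P_f$, which divides a nonzero homogeneous harmonic polynomial $h$ by Section \ref{ss:moments}. The theorem now follows from \eqref{structure}.
\end{proof}

\begin{remark}\label{rem:gap}
By Proposition \ref{prop:second}, a stationary polynomial is homogeneous about some point exactly when $P_{d-1}$ is a directional derivative of $P_d$. The argument of that proposition does not extend to $j=1$, because $GW$ then lies only in $\Bc_1$ and Lemma \ref{lem:orth} does not apply. Axial symmetry supplied the missing step through \eqref{project}, where each degree contributes a single function of $\vartheta$. We have no substitute for this in general.
\end{remark}

\subsection{Gaussians with complex centers; proof of Theorem \ref{thm:real}}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We first show that the transform \eqref{FBI} satisfies
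\begin{equation}\label{vanish}
F(\xi,\tau)=0\qquad\text{whenever }\re\tau>0\text{ and }P(\xi/2\tau)=0 .
\end{equation}
For fixed $\tau$, the function
\[
E(z)=\int e^{-\tau(z-y)^2}f(y)\,\D y=e^{-\tau z^2}F(2\tau z,\tau)
\]
is entire. It vanishes on $N(f)$, since for real $z$ it is an integral of the spherical means centered at $z$. Hence it vanishes on an open piece of the smooth real zero set of $P$, and so on an open piece of the complex zero set.

The polynomial $P$ is irreducible over $\Cb$. Indeed, otherwise $P$ would be a constant times $q\bar q$ for some complex polynomial $q$, and would have no smooth real zero. The regular part of its complex zero set is therefore connected and dense, and \eqref{vanish} follows.

After a translation we may assume that $y=0$. Suppose that $P(t_0\omega)=0$ for some non-real $t_0$. We must show that $P$ vanishes on the whole line. Since $P$ is real, we may take $\im t_0>0$. Put
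\[
\xi_0=\I\omega,\qquad \tau_0=\frac{\I}{2t_0}.
\]
Then $\re\tau_0>0$ and $\xi_0/2\tau_0=t_0\omega$.

\smallskip
\emph{Step 1: choice of a point.} Define
\[
\psi(\xi)=\frac{|\re\xi|^2}{4\re\tau_0}+|\xi-\xi_0|^2 .
\]
Completing the square in \eqref{FBI} gives
\begin{equation}\label{apriori}
|F(r\xi,r\tau_0)|\,e^{-r\psi(\xi)}\leq C\,e^{-r|\xi-\xi_0|^2},\qquad r\geq1 .
\end{equation}
So the left-hand side attains its maximum $M_r$ at some point $\xi_r\in\Cb^n$.

Since $\psi(\xi_0)=0$ and $(0,\omega)\in\WF(f)$, Lemma \ref{lem:FBI} shows that $M_r$ does not decay exponentially. Hence $r^{-1}\log M_r\to0$ along some sequence $r\to\infty$, to which we restrict from now on. In particular $M_r>0$, and \eqref{apriori} gives $\xi_r\to\xi_0$.

The function $\psi$ is quadratic, so
\[
\psi(\xi_r+\zeta)\leq\psi(\xi_r)+\re(y_r\cdot\zeta)+C_0|\zeta|^2,\qquad
y_r=\frac{\re\xi_r}{2\re\tau_0}+2\,\overline{(\xi_r-\xi_0)} .
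\]
Here $C_0$ is independent of $r$, and $y_r\to0$.

\smallskip
\emph{Step 2: a disc without zeros.} For $\eta\in\Cb^n$ and $|s|<\re\tau_0$, consider the holomorphic function
\[
\Theta(\eta,s)=\int e^{\sqrt r\,\eta\cdot(y-y_r)-rs\,(y-y_r)^2}\,e^{r\xi_r\cdot y-r\tau_0|y|^2}f(y)\,\D y .
\]
It satisfies $\partial_s\Theta=-\Delta_\eta\Theta$, and
\begin{equation}\label{theta}
\begin{aligned}
\Theta(\eta,0)&=e^{-\sqrt r\,\eta\cdot y_r}\,F\big(r\xi_r+\sqrt r\,\eta,\;r\tau_0\big),\\
\Theta(0,s)&=e^{-rs\,y_r^2}\,F\big(r(\xi_r+2sy_r),\;r(\tau_0+s)\big).
\end{aligned}
\end{equation}
By the maximality of $\xi_r$, we have $\Theta(0,0)\neq0$ and
\[
|\Theta(\eta,0)|\leq|\Theta(0,0)|\,e^{C_0|\eta|^2}.
\]
For $j\geq1$, Cauchy's inequalities on the polydisc of radius $\sqrt j$ now give
\[
|\Delta_\eta^j\Theta(0,0)|\leq n^j\,(2j)!\;j^{-j}\,e^{C_0nj}\,|\Theta(0,0)|\leq C_1^{\,j}\,j!\,|\Theta(0,0)|,\qquad C_1=4ne^{C_0n}.
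\]
Fix $s_0>0$ with $s_0<\re\tau_0$ and $C_1s_0\leq1/3$. From the Taylor series
\[
\Theta(0,s)=\sum_{j\geq0}\frac{(-s)^j}{j!}\,\Delta_\eta^j\Theta(0,0)
\]
we obtain $|\Theta(0,s)-\Theta(0,0)|\leq\frac12|\Theta(0,0)|$ for $|s|\leq s_0$. Thus $\Theta(0,s)$ has no zero in this disc, whose radius does not depend on $r$.

\smallskip
\emph{Step 3: conclusion.} By \eqref{vanish} and \eqref{theta}, the holomorphic functions
\[
s\longmapsto P\Big(\frac{\xi_r+2sy_r}{2(\tau_0+s)}\Big)
\]
have no zeros in the disc $|s|<s_0$. They converge there uniformly to $P\big(\I\omega/2(\tau_0+s)\big)$, which vanishes at $s=0$. By Hurwitz's theorem the limit is identically zero. Hence $P(t\omega)=0$ for all $t$, and the line is totally real.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
For (a), apply Lemma \ref{lem:Ho} to $\mp|\cdot-x|^2$. This gives $(y,y-x)\in\WF(f)$, and Theorem \ref{thm:real} applies. For (b), Theorem \ref{thm:real} shows that $\WF(f)$ is empty, so $f$ is real analytic on $\Rb^n$.
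\end{proof}

\end{document}
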